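\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Extreme eigenvalues of Laplacian matrices of random graphs\\ under optimal tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the largest eigenvalues of the Laplacian matrix of a graph with independent edge weights of mean zero and variance one. The following results are obtained:

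(i) under conditions weaker than a bounded fourth moment, each of the largest eigenvalues is a row sum plus a deterministic shift, up to a negligible error; these eigenvalues have Poisson statistics and localized eigenvectors;

(ii) for weights distributed as a fixed variable $\xi$, the largest eigenvalue obeys a law of large numbers if and only if it has a Gumbel limit, and if and only if $P(\xi>x)=o(x^{-4}\log^2x)$; the Gaussian centering is valid if and only if, in addition, $E\xi^2I(\xi<-x)=o(1/\log x)$;

(iii) the almost sure laws for nested and for independent matrices hold if and only if $(\xi^+)^4/\log^2(e+\xi^+)$ and $(\xi^+)^6/\log^3(e+\xi^+)$, respectively, are integrable;

(iv) at the boundary of the tail condition, the limit is a Fr\'echet law with its lower part collapsed to an atom.

In particular, the fourth moment conjecture of Campbell, Luh and O'Rourke is true.
\end{abstract}

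\section{Introduction}

The Laplacian matrix is one of the basic objects of spectral graph theory; see \cite{Chung} for a general account. For a random graph, its extreme eigenvalues measure connectivity, and they decide whether certain semidefinite programs recover a planted signal \cite{Ban}. They behave differently from the extreme eigenvalues of a Wigner matrix, because they are produced by a few vertices of unusual degree. The aim of this paper is to determine exactly which edge weights lead to this behavior.

Give the edge between the vertices $i\ne j$ of $\{1,\dots,n\}$ a real weight $\xi_{ij}=\xi_{ji}=\xi_{ij}^{(n)}$, and put $\xi_{ii}=0$. The adjacency matrix is $\mathbf A_n=(\xi_{ij})$, its row sums are $D_i=\sum_j\xi_{ij}$, and the Laplacian matrix is
\begin{equation}\label{lap}
\Lap_n=\diag(D_i)-\mathbf A_n=\sum_{i<j}\xi_{ij}\bQ_{ij},\qquad \bQ_{ij}=(e_i-e_j)(e_i-e_j)^T.
\end{equation}
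All weights are defined on one probability space, and the standing assumption is that
\begin{equation}\label{basic}
\text{for each } n\ge2,\ \{\xi^{(n)}_{ij};\ i<j\}\text{ are independent with mean $0$ and variance $1$}.
\end{equation}
Other means and variances reduce to this case. Indeed, passing to the weights $\mu+\sigma\xi_{ij}$ sends each eigenvalue $\lambda$ on the orthogonal complement of $\mathbf 1=(1,\dots,1)^T$ to $n\mu+\sigma\lambda$.

Eigenvalues are listed as $\lambda_1\ge\dots\ge\lambda_n$, and row sums as $D_{(1)}\ge\dots\ge D_{(n)}$. Note that $\lambda_1(\Lap_n)\ge0$, since $\Lap_n\mathbf 1=0$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $I(\cdot)$ for an indicator, and $x^\pm=\max\{\pm x,0\}$. Set
\[
s_n=\sqrt{n\log n},\qquad \alpha_n=\sqrt{\frac{n}{2\log n}},\qquad c_n=\sqrt2\,s_n-\frac{\alpha_n}{2}\log(4\pi\log n),
\]
\[
b_n=\inf\Big\{t:\ \sum_{i=1}^nP(D_i>t)\le1\Big\}.
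\]
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. The points $-\log\Gamma_j$ form a Poisson process of intensity $e^{-x}dx$, and $-\log\Gamma_1$ has the Gumbel distribution function $\exp(-e^{-x})$.

Ding and Jiang \cite[Theorem 1]{DJ} assume that $\sup_{i,j,n}E|\xi_{ij}|^p<\infty$ for some $p>6$. They prove that $\lambda_1(\Lap_n)/s_n\to\sqrt2$ in probability and that, for independent matrices, the set of limit points of this sequence is almost surely $[\sqrt2,2]$. The same holds for the norm. Fluctuations were found by Campbell, Luh and O'Rourke, first for Gaussian weights \cite{CLO1} and recently for i.i.d.\ sub-Gaussian weights \cite{CLO2}. They show that the largest eigenvalues, centered by $c_n+\alpha_n$ and scaled by $\alpha_n$, converge to the points $-\log\Gamma_j$. In \cite{CLO2} they conjecture that a finite fourth moment is enough.

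Our first theorem allows the laws of the weights to depend on $i,j$ and $n$. Call a sequence $u_n$ a \emph{cutoff} if $u_n=o(s_n)$ and $u_n\ge\sqrt n$ for large $n$. Given a cutoff, put $\pi_n=\sum_{i<j}P(\xi_{ij}>u_n)$ and consider the conditions
\begin{align}
&\lim_{n\to\infty}\max_{i<j}E\,\xi_{ij}^2I(|\xi_{ij}|>\eps\alpha_n)=0&&\text{for all }\eps>0,\label{lind}\\
&\limsup_{n\to\infty}\max_{i<j}E\,\xi_{ij}^2e^{K\xi_{ij}/\alpha_n}I(\xi_{ij}\le u_n)<\infty&&\text{for all }K>0.\label{expo}
\end{align}
Condition \eqref{lind} is automatic when all weights have one fixed law. Condition \eqref{expo} holds for every cutoff as soon as
\begin{equation}\label{delta}
\sup_{i,j,n}E(\xi_{ij}^+)^{2+\delta}<\infty\quad\text{for some }\delta\in(0,1].
\end{equation}
To see this, note that the exponential is at most $e^K$ on $\{\xi_{ij}\le\alpha_n\}$ and at most $n^{o(1)}$ on $\{\xi_{ij}\le u_n\}$, while $E\xi_{ij}^2I(\xi_{ij}>\alpha_n)=O(\alpha_n^{-\delta})$.

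\begin{theorem}\label{T1}
Suppose \eqref{basic}--\eqref{expo} hold for a cutoff with $\pi_n\to0$. Fix $k\ge1$. Then, as $n\to\infty$:
\begin{enumerate}
\item[(a)] $(\lambda_k(\Lap_n)-D_{(k)})/\alpha_n\to1$ in probability.
\item[(b)] $b_n/s_n\to\sqrt2$ and
\[
\Big(\frac{\lambda_j(\Lap_n)-b_n-\alpha_n}{\alpha_n}\Big)_{1\le j\le k}\to(-\log\Gamma_j)_{1\le j\le k}\quad\text{in distribution}.
\]
In particular, $\lambda_1(\Lap_n)/s_n\to\sqrt2$ in probability.
\item[(c)] If $v$ is a unit eigenvector for $\lambda_k(\Lap_n)$ and $D_{i_k}=D_{(k)}$, then $|v_{i_k}|\to1$ in probability.
\item[(d)] If $\sup_{i,j,n}E|\xi_{ij}|^{2+\delta}<\infty$ for some $\delta>0$, then $b_n$ may be replaced by $c_n$ in (b).
\item[(e)] If $\sum_n\pi_n<\infty$ and $\Lap_2,\Lap_3,\dots$ are independent, then almost surely the set of limit points of $\lambda_1(\Lap_n)/s_n$ in $[0,\infty]$ is $[\sqrt2,2]$.
\end{enumerate}
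If the respective hypotheses also hold for $\{-\xi_{ij}\}$, then the last assertion of (b), and (e), are true for $\|\Lap_n\|$ as well.
\end{theorem}

\begin{coro}\label{C1}
Assume \eqref{basic}. If $\sup_{i,j,n}E\xi_{ij}^4<\infty$, then (a)--(c) hold with $c_n$ in place of $b_n$, and $\|\Lap_n\|/s_n\to\sqrt2$ in probability. If $\sup_{i,j,n}E\xi_{ij}^6<\infty$ and the matrices are independent, the conclusion of (e) holds for both $\lambda_1(\Lap_n)$ and $\|\Lap_n\|$.
\end{coro}

The corollary proves the conjecture of \cite{CLO2}, even for weights that are not identically distributed. It also replaces $p>6$ in \cite{DJ} by $p=4$ for the weak law and by $p=6$ for the almost sure law. Theorems \ref{T2} and \ref{T3} show that neither exponent can be lowered.

Theorem \ref{T1} applies to dilute graphs too, where the moment assumption of \cite{DJ} fails.

\begin{coro}\label{C2}
Let $\mathcal L_n$ be the Laplacian matrix of the Erd\H os--R\'enyi graph $G(n,p_n)$, whose extreme degrees are $\deg_{\max}$ and $\deg_{\min}$. Put $\sigma_n^2=p_n(1-p_n)$ and assume $n\sigma_n^2/\log n\to\infty$. Then
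\[
\frac{\lambda_1(\mathcal L_n)-\deg_{\max}}{\sigma_n\alpha_n}\to1,\qquad
\frac{\deg_{\min}-\lambda_{n-1}(\mathcal L_n)}{\sigma_n\alpha_n}\to1\qquad\text{in probability}.
\]
There are constants $b_n^\pm\sim\sqrt2\,s_n$ such that each of
\[
\frac{\lambda_1(\mathcal L_n)-np_n-\sigma_nb_n^+}{\sigma_n\alpha_n}-1,\qquad
\frac{np_n-\lambda_{n-1}(\mathcal L_n)-\sigma_nb_n^-}{\sigma_n\alpha_n}-1
\]
converges to the Gumbel law. If $n\sigma_n^2/\log^3n\to\infty$, one may take $b_n^\pm=c_n$.
\end{coro}

For fixed $p$, this Gumbel limit is in \cite{CLO2}. Rivier \cite[Chapter 3]{Riv} matches the extreme eigenvalues of $\mathcal L_n$ with the extreme degrees and obtains Poisson statistics and localization. No novelty is claimed for Corollary \ref{C2} where it overlaps with these works.

In the remaining theorems, all weights have the law of one variable $\xi$. The next result is the main one.

\begin{theorem}\label{T2}
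Assume \eqref{basic}, with every $\xi_{ij}^{(n)}$, $i<j$, distributed as $\xi$. The following are equivalent:
\begin{enumerate}
\item[(i)] $x^4(\log x)^{-2}P(\xi>x)\to0$ as $x\to\infty$;
\item[(ii)] $\lambda_1(\Lap_n)/s_n\to\sqrt2$ in probability;
\item[(iii)] $\lambda_1(\Lap_n)/b_n'\to1$ in probability for some constants $b_n'>0$;
\item[(iv)] $(\lambda_1(\Lap_n)-b_n')/\alpha_n'$ converges to the Gumbel law for some constants $\alpha_n'>0$ and $b_n'$.
\end{enumerate}
They imply conclusions (a)--(c) of Theorem \ref{T1}. Moreover, $(\lambda_1(\Lap_n)-c_n-\alpha_n)/\alpha_n$ converges to the Gumbel law if and only if (i) holds and
\begin{equation}\label{left}
(\log x)\,E\xi^2I(\xi<-x)\to0\quad\text{as }x\to\infty.
\end{equation}
\end{theorem}

For Wigner matrices, Lee and Yin \cite{LY} showed that the Tracy--Widom limit is equivalent to $x^4P(|\xi|>x)\to0$. Condition (i) is weaker by a factor $\log^2x$, and it involves only the right tail. The left tail can only move the centering.

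\begin{remark}
For the norm, no moment assumption is needed in advance. For i.i.d.\ weights with an arbitrary law, $\|\Lap_n\|/s_n\to\sqrt2$ in probability if and only if $E\xi=0$, $E\xi^2=1$ and $P(|\xi|>x)=o(x^{-4}\log^2x)$. Sufficiency is Theorem \ref{T2} for $\pm\xi$. Conversely, $\|\Lap_n\|\ge\max|\xi_{ij}|$ gives $n^2P(|\xi|>2s_n)\to0$. This is the tail condition, and it makes the variance $\sigma^2$ finite. Then $\|\Lap_n\|\ge|D_1|$ forces $E\xi=0$, and the limit is $\sqrt2\sigma$.
\end{remark}

We turn to almost sure convergence. Bryc, Dembo and Jiang \cite[Theorem 1.5]{BDJ} proved that $\|\Lap_n\|/s_n\to\sqrt2$ a.s.\ when the weights come from a single infinite i.i.d.\ array with $E\xi^4<\infty$. For the norm of a Wigner matrix, the fourth moment is necessary \cite{BY}. Here it is not.

\begin{theorem}\label{T3}
Let the weights be as in Theorem \ref{T2}.
\begin{enumerate}
\item[(i)] Suppose $\xi_{ij}^{(n)}$ does not depend on $n$. If $E[(\xi^+)^4/\log^2(e+\xi^+)]<\infty$, then $\lambda_1(\Lap_n)/s_n\to\sqrt2$ a.s.
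\item[(ii)] Suppose $\Lap_2,\Lap_3,\dots$ are independent. If $E[(\xi^+)^6/\log^3(e+\xi^+)]<\infty$, then the set of limit points of $\lambda_1(\Lap_n)/s_n$ in $[0,\infty]$ is $[\sqrt2,2]$ a.s.
\end{enumerate}
In either case, if the expectation is infinite, then $\limsup_n\lambda_1(\Lap_n)/s_n=\infty$ a.s.
\end{theorem}

The last theorem describes the boundary case of Theorem \ref{T2}, in which the largest weight competes with the largest row sum. For Wigner matrices, the effect of the largest entries is studied in \cite{ABP,Dia}.

\begin{theorem}\label{T4}
Let the weights be as in Theorem \ref{T2}. If $P(\xi>x)=O(x^{-4}\log^2x)$, then
\[
\lambda_1(\Lap_n)=\max\Big\{\sqrt2\,s_n,\ 2\max_{i<j}\xi_{ij}\Big\}+o_P(s_n).
\]
If $x^4(\log x)^{-2}P(\xi>x)\to c\in(0,\infty)$, then $P(\lambda_1(\Lap_n)\le xs_n)$ tends to $0$ for $x<\sqrt2$ and to $\exp(-2c/x^4)$ for $x>\sqrt2$.
\end{theorem}

As in \cite{BDJ,DJ,Ban}, the proofs compare $\Lap_n$ with its diagonal. Row sums are treated by exponential tilting and the Berry--Esseen theorem, in the manner of Bahadur and Ranga Rao \cite{BR}, and then by factorial moments, as in \cite{CLO2}. The passage to eigenvalues in \cite{CLO2} uses a local law. We use instead an inequality between quadratic forms (Lemma \ref{form}), which needs only $\|\mathbf A_n\|=o(s_n)$ after truncation. Its test vectors are attached to vertices of large degree, an idea familiar from sparse graphs \cite{ADK,Riv}. Large negative weights are removed by monotonicity, since $\bQ_{ij}$ is nonnegative definite.

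Section \ref{proofs} contains all the proofs. The three inequalities quoted from the literature are stated in the Appendix.

\section{Proofs}\label{proofs}

Lemmas \ref{norm}--\ref{center} assume \eqref{basic}--\eqref{expo}, but not that $\pi_n\to0$. Throughout, $n$ is large, estimates are uniform in the vertices, and $c,C$ are positive constants that may change. We write $\mathbf X\preceq\mathbf Y$ if $\mathbf Y-\mathbf X$ is nonnegative definite.

Put $\ell=\sqrt{2\log n}$, so that $\alpha_n=\sqrt n/\ell$, and let
\[
\rho_n=\max_{i<j}E\xi_{ij}^2I(|\xi_{ij}|>\alpha_n)\to0,\qquad\eta_n=\max\{\rho_n^{1/4},1/\ell\}\to0.
\]
Call a pair $\{i,j\}$ \emph{exceptional} if $\xi_{ij}\notin[-\eta_n\sqrt n,u_n]$. Let $X$ be the set of vertices that belong to an exceptional pair. Define $h_{ij}=0$ for exceptional pairs and $h_{ij}=\xi_{ij}/\sqrt n$ otherwise, and set
\[
\bH=(h_{ij}),\quad d_i=\sum_jh_{ij},\quad q_i=\sum_jh_{ij}^2,\quad\bM=\diag(d_i)-\bH,\quad\bL=\Lap_n/\sqrt n.
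\]
A superscript $F$, as in $d_i^F$ and $q_i^F$, means that the terms with $j\in F$ are left out. The event $\Omega_n=\{\max\xi_{ij}\le u_n\}$ has probability at least $1-\pi_n$. By \eqref{lap},
\begin{equation}\label{mono}
\bL\preceq\bM\ \text{ on }\Omega_n,\qquad v^T\bL v=v^T\bM v\ \text{ whenever $v$ vanishes on }X.
\end{equation}

Let $h=h_{ij}$ with $i\ne j$. Then $-1\le h\le u_n/\sqrt n=o(\ell)$. An exceptional weight exceeds $\eta_n\sqrt n\ge\alpha_n$ in modulus. Hence $1-\rho_n\le nEh^2\le1$ and
\begin{equation}\label{mom}
P(\{i,j\}\text{ is exceptional})\le\frac{\rho_n}{n\eta_n^2}=o(1/n),\qquad|Eh|\le\frac{\rho_n}{n\eta_n}=o(1/n).
\end{equation}
By \eqref{lind}, $nE[h^2\min\{1,\ell|h|\}^2]\to0$. By \eqref{expo}, $nE[h^2e^{2K\ell h^+}]=O(1)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{ui}
E\big[h^2\min\{1,\ell|h|\}e^{K\ell h^+}\big]=o(1/n)\qquad\text{for each }K>0.
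\end{equation}

\begin{lemma}\label{norm}
For all $\eps,A>0$, we have $P(\|\bH\|>\eps\ell)=O(n^{-A})$.
\end{lemma}

\begin{proof}
Write $\bH=\bH'+\bH''$, where $h_{ij}''=h_{ij}I(h_{ij}>1/\ell)$. The entries of $\bH'$ are bounded by $\eta_n$, so Lemma \ref{BvH} gives
\[
P(\|\bH'-E\bH'\|>5+\eps\ell/4)\le n\exp(-c\eps^2\ell^2/\eta_n^2)=O(n^{-A}).
\]
Also $\|E\bH'\|\le n\max|Eh_{ij}'|\le o(1)+\ell\rho_n=o(\ell)$. The norm of $\bH''$ is at most its largest row sum. By \eqref{ui},
\[
Ee^{K\ell h''_{ij}}\le1+\ell^2E[h_{ij}^2e^{K\ell h_{ij}}I(\ell h_{ij}>1)]=1+o(\ell^2/n).
\]
Thus $P(\|\bH''\|>\eps\ell/4)\le n\exp(-K\eps\ell^2/4+o(\ell^2))$, and $K$ is arbitrary.
\end{proof}

Let $\phi_{ij}(\theta)=Ee^{\theta h_{ij}}$ and $\Lambda_i=\sum_{j\ne i}\log\phi_{ij}$. Use $|e^x-1|\le\min\{1,|x|\}e^{x^+}$ and \eqref{ui}, and then integrate twice with the help of \eqref{mom}. Uniformly in $0\le\theta\le3\ell$, this gives
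\begin{equation}\label{phi}
\phi_{ij}''(\theta)=\frac{1+o(1)}n,\qquad\phi_{ij}'(\theta)=\frac{\theta+o(\ell)}n,\qquad\phi_{ij}(\theta)=1+\frac{\theta^2/2+o(\ell^2)}n.
\end{equation}
So $\Lambda_i$ is strictly convex and $\Lambda_i'(\theta)=\theta+o(\ell)$. For $t\in[\ell/2,2\ell]$, the function $\theta t-\Lambda_i(\theta)$ attains its maximum $\Lambda_i^*(t)$ at a unique point $\theta_i(t)=t+o(\ell)$, and $(\Lambda_i^*)'=\theta_i$. Define
\[
p_i(t)=\frac{e^{-\Lambda_i^*(t)}}{t\sqrt{2\pi}},\qquad N(t)=\sum_ip_i(t).
\]
Uniformly on $[\ell/2,2\ell]$,
\begin{equation}\label{p}
\log p_i(t)=-t^2/2+o(\ell^2),\qquad(\log p_i)'(t)=-t+o(\ell).
\end{equation}
Therefore $N(\beta)=1$ for a unique $\beta=\beta_n$, we have $\beta\sim\ell$, and
\begin{equation}\label{N}
N(\beta+x/\ell)\to e^{-x}\quad(x\in\mathbb R),\qquad N(\beta-m/\ell)\le e^{2m}\quad(0\le m/\ell\le\beta-\ell/2).
\end{equation}

\begin{lemma}\label{tilt}
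Fix $K\in\mathbb R$ and $r\ge0$. Uniformly in $t\in[\ell/2,2\ell]$ and in sets $F$ with $|F|\le r$,
\[
E\big[e^{Kq_i^F}I(d_i^F>t)\big]=(e^K+o(1))\,p_i(t).
\]
\end{lemma}

\begin{proof}
Let $\theta=\theta_i(t)\in[\ell/3,3\ell]$ and $h=h_{ij}$. Since $-1\le h\le o(\ell)$, we have $e^{|K|h^2}\le Ce^{\ell h^+}$. Since $\theta\in[\ell/3,3\ell]$, we have $\ell|h|e^{\theta h}\le C\min\{1,\ell|h|\}e^{4\ell h^+}$. From \eqref{ui} and $|h|\le\ell$,
\begin{equation}\label{third}
E|h|^3e^{\theta h+|K|h^2}=o\big(1/(n\ell)\big),\qquad Eh^4e^{\theta h+|K|h^2}=o(1/n).
\end{equation}
Expanding $e^{Kh^2}$, we obtain
\begin{align*}
Z_j:=Ee^{\theta h+Kh^2}&=\phi_{ij}(\theta)+K\phi_{ij}''(\theta)+o(1/n)=\phi_{ij}(\theta)\Big(1+\frac{K+o(1)}n\Big),\\
Ehe^{\theta h+Kh^2}&=\phi_{ij}'(\theta)+o\big(1/(n\ell)\big),\qquad Eh^2e^{\theta h+Kh^2}=\frac{1+o(1)}n.
\end{align*}
Let $\tilde P$ have density $\prod_je^{\theta h_{ij}+Kh_{ij}^2}/Z_j$, the product being over $j\notin F\cup\{i\}$. The summands of $d_i^F$ remain independent under $\tilde P$. Their sum has mean $\Lambda_i'(\theta)+o(1/\ell)=t+o(1/\ell)$ and variance $\sigma^2=1+o(1)$. By \eqref{third}, their absolute third central moments add up to $o(1/\ell)$. The Berry--Esseen theorem yields
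\[
\sup_x|\tilde P(d_i^F-t\le x)-\Phi(x/\sigma)|=o(1/\ell),
\]
where $\Phi$ is the standard normal distribution function. Consequently,
\[
\tilde E\big[e^{-\theta(d_i^F-t)}I(d_i^F>t)\big]=\int_0^\infty e^{-y}\tilde P(0<d_i^F-t\le y/\theta)\,dy=\frac{1+o(1)}{\theta\sqrt{2\pi}}.
\]
The expectation in the lemma is this quantity times $e^{-\theta t}\prod_jZ_j=e^{-\Lambda_i^*(t)+K+o(1)}$, and $\theta\sim t$.
\end{proof}

As $h_{ij}=0$ on exceptional pairs, Lemma \ref{tilt} and \eqref{mom} show that
\begin{equation}\label{clean}
P(i\in X,\ d_i>t)\le\sum_{j\ne i}P(\{i,j\}\text{ is exceptional})\,P(d_i^{\{j\}}>t)=o(p_i(t)).
\end{equation}
Now $D_i=\sqrt n\,d_i$ for $i\notin X$, and $D_i\le\sqrt n\,d_i$ unless row $i$ contains a weight above $u_n$. Hence, for $t\in[\ell/2,2\ell]$,
\begin{equation}\label{rows}
(1-o(1))N(t)\le\sum_iP(D_i>\sqrt n\,t)\le(1+o(1))N(t)+2\pi_n.
\end{equation}

\begin{lemma}\label{poisson}
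Let $d_{(1)}\ge d_{(2)}\ge\cdots$ be the ordered $d_i$. For fixed $k$, the vector $(\ell(d_{(j)}-\beta))_{j\le k}$ converges in distribution to $(-\log\Gamma_j)_{j\le k}$.
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_r$ and put $t_m=\beta+x_m/\ell$. Let $F=\{i_1,\dots,i_r\}$ consist of distinct vertices, and let $y_m=\sum_{j\in F}h_{i_mj}$, which is $o(\ell)$ deterministically. The variables $d_{i_m}^F$ are independent of each other and of $(y_1,\dots,y_r)$. By Lemma \ref{tilt},
\[
P(d_{i_m}>t_m\text{ for all }m)=(1+o(1))\,E\prod_mp_{i_m}(t_m-y_m).
\]
By \eqref{p},
\[
\exp\Big(-2\ell\sum_m|y_m|\Big)\le\prod_m\frac{p_{i_m}(t_m-y_m)}{p_{i_m}(t_m)}\le\prod_{i<j,\ i,j\in F}e^{4\ell h_{ij}^+}.
\]
The expectation of the left side tends to $1$, because $E|h_{ij}|\le n^{-1/2}$. So does that of the right side, because $Ee^{4\ell h^+}\le1+4\ell E|h|+8\ell^2E[h^2e^{4\ell h^+}]=1+o(1)$.

Sum over distinct $i_1,\dots,i_r$. Since $\max_ip_i(t_m)\to0$, \eqref{N} shows that the sum tends to $\prod_me^{-x_m}$. Taking differences, the joint factorial moments of the numbers of points $\ell(d_i-\beta)$ in disjoint intervals $(x,x']$, $x'\le\infty$, tend to those of independent Poisson variables with means $e^{-x}-e^{-x'}$. The lemma follows.
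\end{proof}

For a positive integer $w$, define
\[
S=\{i:d_i>0.9\ell\},\qquad T=\{i:d_i>\beta-w/\ell\}\subset S,\qquad R=\{1,\dots,n\}\setminus S.
\]
Let $\bH_{SS}$ and $\bB=\bH_{RS}$ be the corresponding blocks of $\bH$. Vectors indexed by a subset of the vertices are extended by zero.

\begin{lemma}\label{gram}
With probability tending to one,
\[
\|\bH_{SS}\|\le n^{-1/4}\qquad\text{and}\qquad\|\bB^T\bB-\diag(q_i)_{i\in S}\|\le2n^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\theta=0.9\ell$ and $i\ne k$. Then $I(i,k\in S)\le W:=\exp(\theta(d_i+d_k)-2\theta^2)$. By \eqref{phi},
\[
EW=\exp(-\theta^2+o(\ell^2))=n^{-1.62+o(1)}.
\]
Under the measure with density $W/EW$, the entries above the diagonal remain independent. By \eqref{phi}, they have means $O(\ell/n)$ and second moments $O(1/n)$. Thus $h_{ik}$ and $(\bH^2)_{ik}=\sum_{j\ne i,k}h_{ij}h_{kj}$ both have second moment $O(1/n)$ under this measure. It follows that
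\[
E\sum_{i,k\in S,\ i\ne k}\big(h_{ik}^2+(\bH^2)_{ik}^2\big)\le n^{-0.62+o(1)}.
\]
So the sum is at most $n^{-1/2}$ with probability tending to one. To finish, bound spectral norms by Frobenius norms, and use $\bB^T\bB=(\bH^2)_{SS}-(\bH_{SS})^2$ and $(\bH^2)_{ii}=q_i$.
\end{proof}

\begin{lemma}\label{top}
(i) For fixed $w$, we have $E|T|=O(1)$, $P(T\cap X\ne\varnothing)\to0$ and
\[
\sum_{i\in T}\Big((q_i-1)^2+\sum_{j\in X}h_{ij}^2+\ell^{-2}\sum_jh_{ij}^2d_j^2\Big)\to0\quad\text{in probability}.
\]
(ii) Let $G_w$ be the event that $d_i+21(1+q_i)/\ell\le\beta-w/(2\ell)$ for all $i\in S\setminus T$. Then $\limsup_nP(G_w^c)\le Ce^{-w}$, where $C$ does not depend on $w$.
\end{lemma}

\begin{proof}
(i) Write $p_i=p_i(\beta-w/\ell)$, so that $\sum_ip_i\to e^w$. The first two claims follow from Lemma \ref{tilt} and \eqref{clean}. For the third, it suffices to show that each of the three terms, multiplied by $I(i\in T)$, has expectation $o(p_i)$.

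For the first term, use $(q-1)^2\le e^{q-1}+e^{1-q}-2$ and Lemma \ref{tilt} with $K=0,\pm1$. That lemma also gives $E[q_iI(i\in T)]=O(p_i)$.

If $j\in X$ and $h_{ij}\ne0$, then $\{j,k\}$ is exceptional for some $k\ne i$. This last event is independent of row $i$ and has probability $o(1)$. So the second term contributes $o(1)E[q_iI(i\in T)]$.

Finally, $d_j^2\le2u_n^2/n+2(d_j^{\{i\}})^2$, where $d_j^{\{i\}}$ is independent of row $i$ and has second moment at most $2$. So the third term contributes at most $\ell^{-2}(2u_n^2/n+4)E[q_iI(i\in T)]=o(p_i)$.

(ii) Suppose $i\in S\setminus T$ violates the inequality. Choose the integer $m\ge w$ with $\beta-(m+1)/\ell<d_i\le\beta-m/\ell$. Then $21(1+q_i)>m/2$, that is, $126q_i>3m-126$. Only those $m$ with $\beta-m/\ell>0.9\ell$ can occur. Summing over them and using Lemma \ref{tilt} and \eqref{N},
\[
P(G_w^c)\le\sum_me^{126-3m}\sum_iE\big[e^{126q_i}I(d_i>\beta-(m+1)/\ell)\big]\le C\sum_{m\ge w}e^{-m}.\qedhere
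\]
\end{proof}

For $x$ supported on $T$, let $g=g(x)$ be the vector $\bB x$ with its coordinates in $X$ replaced by zero, and put $\hat x=x-g/\ell$. Every $v\in\mathbb R^n$ can be written uniquely as $v=\hat x+y+z$, with $x,y,z$ supported on $T$, $S\setminus T$ and $R$. Here $x$ and $y$ are simply the restrictions of $v$ to $T$ and $S\setminus T$. Write $\cQ(v,v')=v^T(\bM-\lambda\mathbf I)v'$ and $\cQ(v)=\cQ(v,v)$.

\begin{lemma}\label{form}
Fix $w$. There are constants $\eps_n\to0$ such that, with probability tending to one, the following hold for all $\lambda\in[\beta-1,\beta+1]$ and all $x,y,z$ as above:
\begin{equation}\label{lower}
\Big|\cQ(\hat x)-\sum_{i\in T}\Big(d_i+\frac1\ell-\lambda\Big)x_i^2\Big|\le\frac{\eps_n}{\ell}\|x\|^2,
\end{equation}
\begin{equation}\label{upper}
\cQ(\hat x+y+z)\le\sum_{i\in T}\Big(d_i+\frac{1+\eps_n}\ell-\lambda\Big)x_i^2+\sum_{i\in S\setminus T}\Big(d_i+\frac{21(1+q_i)}\ell-\lambda\Big)y_i^2-\frac\ell{40}\|z\|^2.
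\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{norm}, \ref{gram} and \ref{top}(i), there is an event of probability tending to one on which $\|\bH\|=o(\ell)$, the bounds of Lemma \ref{gram} hold, and, uniformly in $x$,
\[
\|\bB x\|=(1+o(1))\|x\|,\qquad\|\bB x-g\|=o(1)\|x\|,\qquad\|\diag(d_j)g\|=o(\ell)\|x\|.
\]
The last two bounds come from the Frobenius norms estimated in Lemma \ref{top}(i). On this event $\|\bM g\|=o(\ell)\|x\|$. Also $\lambda\sim\ell$. Since $\cQ(x,g)=-g^T\bB x=-\|g\|^2$,
\[
\cQ(\hat x)=\sum_{i\in T}(d_i-\lambda)x_i^2-x^T\bH x+\Big(\frac2\ell-\frac\lambda{\ell^2}\Big)\|g\|^2+\frac{g^T\bM g}{\ell^2}.
\]
This proves \eqref{lower}.

Put $\|y\|_*^2=\sum_i(1+q_i)y_i^2$. Lemma \ref{gram} gives $\|\bB y\|\le\|y\|_*$. As $x$ and $y$ have disjoint supports, it also gives $|(\bB x)^T\bB y|\le2n^{-1/4}\|x\|\|y\|$. The cross terms therefore satisfy
\begin{align*}
|\cQ(\hat x,y)|&=\big|-x^T\bH y+\ell^{-1}(\bB x)^T\bB y+\ell^{-1}(g-\bB x)^T\bB y\big|\le o(1/\ell)(\|x\|^2+\|y\|_*^2),\\
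|\cQ(\hat x,z)|&=\big|z^T\big((\lambda/\ell)g-\bB x-\ell^{-1}\bM g\big)\big|\le o(1)\|x\|\|z\|\le o(1/\ell)\|x\|^2+o(\ell)\|z\|^2,\\
2|\cQ(y,z)|&=2|z^T\bB y|\le\frac{20}\ell\|y\|_*^2+\frac\ell{20}\|z\|^2.
\end{align*}
The two remaining terms satisfy
\[
\cQ(y)\le\sum_i(d_i-\lambda)y_i^2+n^{-1/4}\|y\|^2,\qquad\cQ(z)\le(0.9\ell+\|\bH\|-\lambda)\|z\|^2=-(0.1-o(1))\ell\|z\|^2.
\]
Adding these estimates to \eqref{lower} gives \eqref{upper}, after enlarging $\eps_n$.
\end{proof}

\begin{lemma}\label{dev}
For fixed $a\in(1/2,2)$,
\[
P(\lambda_1(\bL)\le a\ell)\le\exp\big(-n^{1-a^2+o(1)}\big),\qquad P(\lambda_1(\bL)>a\ell)\le n^{1-a^2+o(1)}+\pi_n.
\]
\end{lemma}

\begin{proof}
We have $\lambda_1(\Lap_n)\ge\max_iD_i$, and each weight occurs in two row sums. By Lemma \ref{finner},
\[
P(\lambda_1(\bL)\le a\ell)\le\prod_iP(D_i\le\sqrt n\,a\ell)^{1/2}\le\exp\Big(-\frac12\sum_iP(D_i>\sqrt n\,a\ell)\Big).
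\]
The first bound follows from \eqref{rows} and \eqref{p}. On $\Omega_n$ we have $\lambda_1(\bL)\le d_{(1)}+\|\bH\|$. Lemmas \ref{norm} and \ref{tilt} then bound the second probability by $n^{1-(a-\eps)^2+o(1)}+\pi_n$ for every small $\eps>0$.
\end{proof}

\begin{lemma}\label{center}
Assume also \eqref{delta}, and put $r_{ij}=\ell^2E[(\xi_{ij}^-)^2\min\{1,\xi_{ij}^-/\alpha_n\}]$. Then
\[
c\min_{i<j}r_{ij}-o(1)\le\frac{c_n-\sqrt n\,\beta}{\alpha_n}\le C\max_{i<j}r_{ij}+o(1).
\]
\end{lemma}

\begin{proof}
Let $\theta\in[\ell/2,2\ell]$ and $Y=\theta\xi_{ij}/\sqrt n$. By \eqref{basic} and \eqref{mom},
\[
\phi_{ij}(\theta)-1-\frac{\theta^2}{2n}=E\big[(e^Y-1)I(\xi_{ij}\le u_n)-Y-Y^2/2\big]+o(1/n).
\]
On $\{0<\xi_{ij}\le u_n\}$, the integrand lies between $0$ and $Y^{2+\delta}e^Y\le n^{o(1)}Y^{2+\delta}$. On $\{\xi_{ij}>u_n\}$ we have $Y\ge1$, so its modulus is at most $2Y^{2+\delta}$. By \eqref{delta}, these two parts contribute $o(1/n)$.

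On $\{\xi_{ij}\le0\}$, the integrand is $-\psi(Y^-)$, where $\psi(y)=1-y+y^2/2-e^{-y}$. For $y\ge0$, $\psi(y)$ lies between two positive multiples of $\min\{y^2,y^3\}$. Since $\Lambda_i(\theta)=\sum_{j\ne i}(\phi_{ij}(\theta)-1)+O(\ell^4/n)$, we get
\begin{equation}\label{cum}
c\min r_{ij}-o(1)\le\theta^2/2-\Lambda_i(\theta)\le C\max r_{ij}+o(1).
\end{equation}
Both $\theta\beta-\Lambda_i(\theta)$ and $\theta\beta-\theta^2/2$ are maximized in $[\ell/2,2\ell]$. So the same bounds hold for $\Lambda_i^*(\beta)-\beta^2/2$.

Let $\beta_0=c_n/\sqrt n=\ell-\ell^{-1}\log(\ell\sqrt{2\pi})$. The equation $N(\beta)=1$ reads
\[
\frac1n\sum_ie^{-\Lambda_i^*(\beta)}=\frac{\beta\sqrt{2\pi}}n=e^{-\beta_0^2/2+o(1)}.
\]
Hence the bounds in \eqref{cum} also hold for $(\beta_0^2-\beta^2)/2=(1+o(1))\ell(\beta_0-\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\eps>0$. By Lemmas \ref{poisson} and \ref{top}, we can choose $w$ large and $\gamma\in(0,1)$ small so that the following event has probability at least $1-\eps$ for large $n$: the events $\Omega_n$ and $G_w$ occur, $T\cap X=\varnothing$, the conclusions of Lemma \ref{form} hold, and
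\[
\beta-\frac w{2\ell}<d_{(k+1)},\qquad d_{(1)}<\beta+\frac w\ell,\qquad d_{(j)}-d_{(j+1)}>\frac\gamma\ell\quad(j\le k).
\]
We work on this event in parts (a) and (c). Let $d_{i_j}=d_{(j)}$. Since $D_i\le\sqrt n\,d_i$ for all $i$, with equality on $T$, we have $D_{(j)}=D_{i_j}=\sqrt n\,d_{(j)}$ for $j\le k+1$.

(a) Let $j\le k$, and take $\lambda=d_{(j)}+(1+\eps_n)/\ell$. By \eqref{upper} and the definition of $G_w$, we have $\cQ\le0$ on the subspace $\{v_{i_1}=\dots=v_{i_{j-1}}=0\}$. The min--max principle and \eqref{mono} give $\lambda_j(\bL)\le\lambda_j(\bM)\le\lambda$.

Next take $\lambda=d_{(j)}+(1-\eps_n)/\ell$. The vectors $\hat x$, with $x$ supported on $\{i_1,\dots,i_j\}$, form a space of dimension $j$. They vanish on $X$, and $\cQ(\hat x)\ge0$ by \eqref{lower}. So \eqref{mono} gives $\lambda_j(\bL)\ge\lambda$. Thus
\begin{equation}\label{rigid}
|\lambda_j(\bL)-d_{(j)}-1/\ell|\le\eps_n/\ell\qquad(j\le k).
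\end{equation}
As $\eps$ is arbitrary, this proves (a).

(b) By \eqref{rows}, \eqref{N} and $\pi_n\to0$, we have $\sum_iP(D_i>\sqrt n\,\beta+x\alpha_n)\to e^{-x}$ for every $x$. Therefore
\begin{equation}\label{bn}
b_n=\sqrt n\,\beta+o(\alpha_n).
\end{equation}
Now (b) follows from \eqref{rigid} and Lemma \ref{poisson}.

(c) We use induction on $j\le k$. Let $v=\hat x+y+z$ be a unit eigenvector of $\bL$ for $\lambda=\lambda_j(\bL)$. By \eqref{mono}, $\cQ(v)\ge0$. Inserting \eqref{rigid} in \eqref{upper} and multiplying by $\ell$ gives
\[
\gamma\sum_{i\in S\setminus\{i_1,\dots,i_j\}}v_i^2+\frac{\ell^2}{40}\|z\|^2\le2w\sum_{m<j}v_{i_m}^2+o(1).
\]
The right side is $o(1)$. Indeed, $v$ is orthogonal to the preceding eigenvectors, which by induction are within $o(1)$ of $\pm e_{i_m}$. The restriction of $v$ to $R$ is $z-g/\ell$, which therefore has norm $o(1)$. Hence $v_{i_j}^2=1-o(1)$.

(d) We may take $\delta\le1$. Then $r_{ij}\le\ell^2\alpha_n^{-\delta}E|\xi_{ij}|^{2+\delta}\to0$. Apply Lemma \ref{center} and \eqref{bn}.

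(e) Lemma \ref{dev} and the Borel--Cantelli lemma place all limit points of $\lambda_1(\bL)/\ell$ in $[1,\sqrt2]$ a.s. For $1<a<a'<\sqrt2$, Lemma \ref{dev} also gives
\[
P(a\ell<\lambda_1(\bL)\le a'\ell)\ge n^{1-a^2+o(1)}-\pi_n.
\]
These probabilities have an infinite sum. By independence, the events occur infinitely often a.s. Let $a,a'$ run through the rationals, and note that $\lambda_1(\Lap_n)/s_n=\sqrt2\,\lambda_1(\bL)/\ell$.

Finally, $\|\bL\|=\max\{\lambda_1(\bL),\lambda_1(-\bL)\}$. Under the two-sided hypotheses, Lemma \ref{dev} therefore holds for $\|\bL\|$, with the two values of $\pi_n$ added. This yields both statements about the norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Conditions \eqref{lind} and \eqref{delta} are clear. Take $u_n=\sqrt n(\log n)^{2/5}$. Markov's inequality gives $\pi_n=O((\log n)^{-8/5})$ in the first case and $\pi_n=O(n^{-1}(\log n)^{-12/5})$ in the second.
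\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Write the edge indicators as $p_n+\sigma_n\xi_{ij}$. Then $|\xi_{ij}|\le1/\sigma_n=o(\alpha_n)$. So Theorem \ref{T1} applies to both $\{\xi_{ij}\}$ and $\{-\xi_{ij}\}$, with $u_n=\sqrt n$ and no exceptional pairs. With probability tending to one, $\lambda_1(\pm\Lap_n)>0$, and then
\[
\lambda_1(\mathcal L_n)=np_n+\sigma_n\lambda_1(\Lap_n),\qquad\lambda_{n-1}(\mathcal L_n)=np_n-\sigma_n\lambda_1(-\Lap_n).
\]
Vertex $i$ has degree $(n-1)p_n+\sigma_nD_i$, and $\sigma_n\alpha_n\to\infty$. The limits now follow from parts (a) and (b). For the last claim, Taylor's formula gives $\Lambda_i(\theta)=\theta^2/2+O(\ell^3/(\sigma_n\sqrt n))+o(1)$ on $[\ell/2,2\ell]$. The argument following \eqref{cum}, together with \eqref{bn}, then gives $b_n^\pm=c_n+o(\alpha_n)$.
\end{proof}

From now on all weights have the law of $\xi$. The necessity statements rest on the next lemma, which uses only \eqref{basic}.

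\begin{lemma}\label{big}
Let $\mathcal P$ be a set of pairs $(i,j)$ with $i<j\le n$, let $t>0$, and put $\mu=|\mathcal P|P(\xi>t)$. Then
\[
P\big(D_j>t-2\sqrt n\text{ for some }(i,j)\in\mathcal P\big)\ge\frac{\mu}{2(1+\mu)}.
\]
\end{lemma}

\begin{proof}
Let $Z$ count the pairs in $\mathcal P$ with $\xi_{ij}>t$ and $D_j-\xi_{ij}\ge-2\sqrt n$. Independence and Chebyshev's inequality give $EZ\ge3\mu/4$. Dropping the second requirement gives $EZ^2\le\mu+\mu^2$. Now use $P(Z>0)\,EZ^2\ge(EZ)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
At $x=Ks_n$ we have $x^4/\log^2x\sim4K^4n^2$. So (i) is equivalent to
\begin{equation}\label{tail}
n^2P(\xi>Ks_n)\to0
\end{equation}
for one $K>0$, and also to \eqref{tail} for all $K>0$. Under (i), a diagonal argument gives a cutoff with $\pi_n\to0$, and $E(\xi^+)^3<\infty$. Hence Theorem \ref{T1} applies and gives (ii) and (iv).

Clearly (ii) implies (iii). Suppose (iv) holds. Since $\lambda_1(\Lap_n)\ge0$ and the Gumbel law is unbounded below, $b_n'/\alpha_n'\to\infty$, and (iii) follows.

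It remains to derive (i) from (iii). Define
\[
\tau_m=\inf\{x\ge0:P(\xi>x)\le m^{-2}\},\qquad\kappa_n=\max\Big\{1,\max_{2\le m\le n}\tau_m/s_m\Big\}.
\]

\emph{Step 1.} We show that $b_n'\le6\kappa_ns_n$ for large $n$. Let $m=\lceil n^{0.9}\rceil$. With probability $1-O(n^3m^{-4})=1-o(1)$, the pairs with $\xi_{ij}>\tau_m$ are disjoint. With probability at least $1/2$, no weight exceeds $\tau_n\le\kappa_ns_n$. When both happen, these pairs contribute to \eqref{lap} a matrix of norm at most $2\kappa_ns_n$.

The other pairs contribute $\sum\xi_{ij}'\bQ_{ij}$, where $\xi_{ij}'=\xi_{ij}I(\xi_{ij}\le\tau_m)$. As $-1\le E\xi_{ij}'\le0$,
\[
\sum_{i<j}\xi_{ij}'\bQ_{ij}\preceq\sum_{i<j}(\xi_{ij}'-E\xi_{ij}')\bQ_{ij}.
\]
We have $\bQ_{ij}^2=2\bQ_{ij}$ and $\|\sum\bQ_{ij}\|=n$. So Lemma \ref{tropp} applies to the right side with $V=2n$ and $U=2(\kappa_ns_m+1)$. Take $t=3\kappa_ns_n$. Then $Ut=o(\kappa_n^2n)$, and the bound in that lemma is at most $n^{-5/4+o(1)}$. Altogether,
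\[
P(\lambda_1(\Lap_n)\le5\kappa_ns_n)\ge1/2-o(1).
\]
With (iii), this proves the claim.

\emph{Step 2.} By (iii), $P(\max_jD_j>2b_n')\to0$. Apply Lemma \ref{big} to all pairs, with $t=2b_n'+2\sqrt n\le13\kappa_ns_n$. It gives
\begin{equation}\label{boot}
n^2P(\xi>13\kappa_ns_n)\to0.
\end{equation}
Now let $m$ be any large integer and $n=\lfloor m/900\rfloor$. By \eqref{boot}, $P(\xi>13\kappa_ns_n)\le m^{-2}$. Hence
\[
\tau_m\le13\kappa_ns_n\le\tfrac{13}{30}\kappa_{m-1}s_m,
\]
and so $\kappa_m=\kappa_{m-1}$. The sequence $\kappa_n$ is therefore eventually constant, and \eqref{boot} becomes \eqref{tail}. This proves (i).

\emph{Step 3.} In the last assertion of the theorem, (i) is necessary by the above. Given (i), Theorem \ref{T1}(b) shows that the centering $c_n+\alpha_n$ is valid if and only if $c_n-b_n=o(\alpha_n)$. By Lemma \ref{center} and \eqref{bn}, this is equivalent to $r_{12}\to0$. Finally,
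\[
\ell^2E\xi^2I(\xi<-\alpha_n)\le r_{12}\le\ell^2E\xi^2I(\xi<-n^{1/4})+\ell^2n^{1/4}/\alpha_n.
\]
Thus $r_{12}\to0$ is equivalent to \eqref{left}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $r=1$ in case (i) and $r=2$ in case (ii). The number of $n$ with $Ks_n<x$ is of order $x^2/\log x$. So, for each $K>0$, the moment condition is equivalent to
\begin{equation}\label{series}
\sum_nn^rP(\xi>Ks_n)<\infty.
\end{equation}

Suppose first that it fails. In case (i), apply Lemma \ref{big} with $t=Ks_n$ and $\mathcal P=\{(i,n):i<n\}$. The events $\{\sum_{i<n}\xi_{in}>Ks_n-2\sqrt n\}$ are independent, and their probabilities have an infinite sum. In case (ii), the same is true of the events $\{\max_jD_j>Ks_n-2\sqrt n\}$, by the lemma applied to all pairs. In both cases $\limsup\lambda_1(\Lap_n)/s_n\ge K$ a.s., for every $K$.

Suppose now that the moment condition holds. Then \eqref{delta} holds. Choose increasing $n_k$ with $\sum_{n\ge n_k}n^rP(\xi>s_n/k)\le2^{-k}$, and put $u_n=\max\{\sqrt n,s_n/k\}$ for $n_k\le n<n_{k+1}$. This is a cutoff with $\sum_nn^{r-2}\pi_n<\infty$. Case (ii) follows from Theorem \ref{T1}(e).

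In case (i), Lemma \ref{dev} gives $\liminf\lambda_1(\Lap_n)/s_n\ge\sqrt2$ a.s. For the upper bound we use an inequality of Ottaviani type:
\begin{equation}\label{ott}
P\Big(\max_{n\le m}\lambda_1(\Lap_n)>t\Big)\le2P\big(\lambda_1(\Lap_m)>t-2\sqrt m\big).
\end{equation}
To prove it, condition on the first $n\le m$ with $\lambda_1(\Lap_n)>t$ and on the weights of $\Lap_n$. Let $v\in\mathbb R^m$ be a top unit eigenvector of $\Lap_n$, extended by zeros. Then
\[
v^T\Lap_mv-\lambda_1(\Lap_n)=\sum_{i<j,\ n<j\le m}\xi_{ij}(v_i-v_j)^2.
\]
This sum has conditional mean zero and conditional variance at most $2\sum_{i<j}(v_i-v_j)^2\le2m$. So it is at least $-2\sqrt m$ with conditional probability at least $1/2$, which gives \eqref{ott}.

Fix $\zeta>1$ and $a\in(1,2)$. For large $k$, let $m_k$ minimize $\pi_n$ over the integers in $[\zeta^k,\zeta^{k+1})$. Since $\sum\pi_n/n<\infty$, we have $\sum_k\pi_{m_k}<\infty$. By \eqref{ott}, Lemma \ref{dev} and the Borel--Cantelli lemma, almost surely
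\[
\max_{n\le m_k}\lambda_1(\Lap_n)\le\sqrt2\,a\,s_{m_k}+2\sqrt{m_k}\quad\text{for large }k.
\]
If $\zeta^{k-1}\le n<\zeta^k$, then $n\le m_k\le\zeta^2n$. Hence $\limsup\lambda_1(\Lap_n)/s_n\le\sqrt2\,a\zeta$ a.s. Let $a$ and $\zeta$ decrease to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Conditions \eqref{lind} and \eqref{delta} hold. Take $u_n=\sqrt n(\log n)^{2/5}$, so that $\pi_n=O((\log n)^{2/5})=o(\ell)$. Call a pair \emph{large} if $\xi_{ij}>u_n$. The large pairs are disjoint with probability $1-O(\pi_n^2/n)$. Given that $\{i,j\}$ is large, each of
\[
d_i,\qquad d_j,\qquad(D_i-\xi_{ij})/\sqrt n,\qquad(D_j-\xi_{ij})/\sqrt n
\]
has second moment at most $2$. So, with probability $1-O(\pi_n/\ell)$, these variables are bounded in modulus by $\sqrt\ell$ for all large pairs. We work on these two events.

Let $\bL'$ be the contribution of the large pairs to $\bL$, and let $\xi_*=\max\xi_{ij}$. By \eqref{lap}, $\bL\preceq\diag(d_i)+\bL'-\bH$. The matrix $\diag(d_i)+\bL'$ is block diagonal, with one block of size two for each large pair. Therefore
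\[
\lambda_1(\bL)\le\max\{d_{(1)},\ 2\xi_*/\sqrt n+\sqrt\ell\}+\|\bH\|.
\]
By Lemmas \ref{norm} and \ref{poisson}, the right side is $\max\{\ell,2\xi_*/\sqrt n\}+o_P(\ell)$.

In the other direction, $\lambda_1(\bL)\ge\ell-o_P(\ell)$ by Lemma \ref{dev}. If $\xi_*$ is attained at a large pair $\{i,j\}$, the test vector $e_i-e_j$ gives $\lambda_1(\bL)\ge2\xi_*/\sqrt n-\sqrt\ell$. Otherwise $2\xi_*/\sqrt n\le2u_n/\sqrt n=o(\ell)$. This proves the first assertion. The second follows from $\binom n2P(2\xi>xs_n)\to2c/x^4$ for $x>0$.
\end{proof}

\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\begin{lemma}[{Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}}]\label{BvH}
Let $\mathbf Y=(Y_{ij})$ be an $n\times n$ symmetric matrix whose entries on and above the diagonal are independent and centered. Suppose $|Y_{ij}|\le U$ and $\max_i\sum_jEY_{ij}^2\le1$. Then, for a universal $c>0$ and all $t\ge0$,
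\[
P(\|\mathbf Y\|\ge5+t)\le n\exp(-ct^2/U^2).
\]
\end{lemma}

\begin{lemma}[Finner \cite{Fin}]\label{finner}
Let $f_1,\dots,f_n$ be nonnegative functions of finitely many independent random variables. If each variable is an argument of at most two of the functions, then $E\prod_if_i\le\prod_i(Ef_i^2)^{1/2}$.
\end{lemma}

\begin{lemma}[{Tropp \cite[Theorem 1.4]{Tro}}]\label{tropp}
Let $\mathbf Y_k$ be finitely many independent symmetric $n\times n$ matrices with $E\mathbf Y_k=0$, $\lambda_1(\mathbf Y_k)\le U$ a.s.\ and $\|\sum_kE\mathbf Y_k^2\|\le V$. Then, for $t\ge0$,
\[
P\Big(\lambda_1\Big(\sum_k\mathbf Y_k\Big)\ge t\Big)\le n\exp\Big(-\frac{t^2/2}{V+Ut/3}\Big).
\]
\end{lemma}

\end{document}
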